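\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\newcommand{\del}{\backslash}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\dy}{\ensuremath{\Delta}-\ensuremath{\nabla}}

\begin{document}

\title[The $\{U_{2,5},U_{3,5}\}$-fragile matroids]{A short proof of the structure theorem for $\{U_{2,5},U_{3,5}\}$-fragile matroids}
\date{Claude. Autonomous unpublished manuscript}

\begin{abstract}
Clark, Mayhew, Van Zwam, and Whittle proved that every $3$-connected, $\{U_{2,5},U_{3,5}\}$-fragile, $\mathbb{H}_5$-representable matroid with an $\{X_8,Y_8,Y_8^*\}$-minor is described by a path sequence. Their proof bounds the size of a minimal counterexample and ends with a computer search. We give a direct proof that needs no computer. We show that such a matroid has a reduced representation whose entries are drawn from three indeterminates, and in which every submatrix has a constant row or column. Removing constant rows and columns one at a time orders the ground set, and the path sequence is read off from this order.
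\end{abstract}

\maketitle

\section{Introduction}

The known approach to the excluded minors for the $2$-regular matroids, and for the matroids representable over the Hydra-5 partial field $\mathbb{H}_5$, depends on understanding the fragile members of these classes \cite{BOSW}. An element $e$ of a matroid $M$ is \emph{deletable} if $M\del e$ has a $\{U_{2,5},U_{3,5}\}$-minor, and \emph{contractible} if $M/e$ has one. We call $M$ \emph{$\{U_{2,5},U_{3,5}\}$-fragile}, or just \emph{fragile}, if no element is both.

The main theorem of Clark, Mayhew, Van Zwam, and Whittle \cite{CMZW} concerns the $3$-connected fragile $\mathbb{H}_5$-representable matroids that have one of three $8$-element matroids $X_8$, $Y_8$, $Y_8^*$ as a minor. It says that each of them is built from $X_8$ by a \emph{path sequence}, a prescribed kind of sequence of generalized $\Delta$-$Y$ exchanges and gluings of wheels. (The fragile matroids without these minors are the subject of a separate report \cite{report}, whose results we neither use nor reprove.)

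The proof in \cite{CMZW} uses the excluded minors for near-regular matroids \cite{HMZ} to show that the operations preserve fragility. It then applies the Splitter Theorem to a minimal counterexample, and shows in three cases that the counterexample has at most $12$ elements. The matroids of that size are checked by computer in \cite{report}. Clark, Oxley, and Van Zwam \cite{COZ} later proved an analogue over $\gf(4)$.

Our proof uses none of these ingredients. Its core is the following description of a representation.

\begin{theorem}\label{thm:matrix}
Let $M$ be a connected, fragile, $\mathbb{H}_5$-representable matroid with an $\{X_8,Y_8,Y_8^*\}$-minor, and let $x,y,z$ be indeterminates. Then $M$ is represented over $\mathbb{Q}(x,y,z)$ by a matrix $[I\,|\,A]$ such that every entry of $A$ is $x$, $y$, or $z$, and every non-empty submatrix of $A$ has a constant row or a constant column.
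\end{theorem}

The structure theorem itself (Theorem~\ref{thm:main}) follows by translating such a matrix into a path sequence. Beyond textbook matroid theory, we quote only the unique representability of $U_{3,5}$ over the $\omega$-regular partial field \cite{OSV,Semple}.

The closest earlier work in method is \cite{COZ}. It shows that the fragile matroids arising there from circuit-hyperplane relaxations have a basis of non-deletable elements whose complement is non-contractible. It also characterizes $\gf(4)$-representable relaxations by a computer-verified list of forbidden submatrices. We work with a basis of the same kind, and we too argue by forbidding small submatrices.

Section~\ref{sec:prelim} contains background. Section~\ref{sec:words} encodes the matrices of Theorem~\ref{thm:matrix} as words. The main result is stated in Section~\ref{sec:main}, and Section~\ref{sec:paths} turns words into path sequences. Sections~\ref{sec:setup} and~\ref{sec:monomial} produce the representation, and Section~\ref{sec:end} assembles the proof. Our terminology is that of Oxley \cite{Oxley}.

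\section{Preliminaries}\label{sec:prelim}

\subsection{Partial fields}

For a $B\times D$ matrix $A$, let $M[A]$ be the matroid on $B\cup D$ represented by $[I\,|\,A]$. Removing a row of $A$ contracts it, removing a column deletes it, and transposing $A$ dualizes. The bases of $M[A]$ are the sets $(B-B')\cup D'$ for which $A[B',D']$ is square and nonsingular. We identify each element with its column in $[I\,|\,A]$, so the rows of $A$ are identified with unit vectors.

A matroid is representable over a partial field $(\mathbb{F},G)$ if it equals $M[A]$ for a matrix $A$ over $\mathbb{F}$ whose subdeterminants all lie in $G\cup\{0\}$. By pivoting, any basis can be made to index the rows. For $\mathbb{H}_5$, introduced in \cite{PZ}, the field is $\mathbb{Q}(\alpha,\beta,\gamma)$ and the group is generated by
\[
-1,\ \alpha,\ \beta,\ \gamma,\ \alpha-1,\ \beta-1,\ \gamma-1,\ \alpha-\gamma,\ \gamma-\alpha\beta,\ (1-\gamma)-(1-\alpha)\beta .
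\]
For the \emph{$\omega$-regular} partial field $\mathbb{U}_\omega$, the field is $\mathbb{Q}(\alpha_1,\alpha_2,\ldots)$ and the group is generated by the differences of distinct members of $\{0,1,\alpha_1,\alpha_2,\ldots\}$. From now on $G$ denotes this second group. A matrix is \emph{unimodular} if its subdeterminants lie in $G\cup\{0\}$, and \emph{scaling} means multiplying rows and columns by elements of $G$. We write $x,y,z$ for $\alpha_1,\alpha_2,\alpha_3$ and call them the \emph{colours}.

Every $\mathbb{H}_5$-representable matroid has a unimodular representation (see also \cite{BOSW}). Indeed, make the invertible change of variables $x=\gamma/\alpha$, $y=(1-\gamma)/(1-\alpha)$, $z=\beta$. Then $\alpha=(1-y)/(x-y)$ and $1-\alpha=(x-1)/(x-y)$ lie in $G$, and hence so do $\gamma$ and $1-\gamma$. The last three generators become $\alpha(1-x)$, $\alpha(x-z)$, and $(1-\alpha)(y-z)$.

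Every $3$-connected $k$-regular matroid is uniquely representable over $\mathbb{U}_\omega$ \cite{OSV,Semple}. We need this only for $U_{3,5}$, in the following form.

\begin{lemma}[\cite{OSV,Semple}]\label{lem:unique}
Let $A$ be a unimodular matrix with a $3\times 2$ submatrix that represents $U_{3,5}$. By applying an automorphism of $\mathbb{U}_\omega$ and scaling, the columns of this submatrix can be made equal to $(x,y,z)^T$ and $(1,1,1)^T$. These operations preserve unimodularity and the matroid $M[A]$.
\end{lemma}

By unique factorization, a homogeneous polynomial in $x,y,z$ that lies in $G$ is, up to sign, a product of colours and differences of colours. None of the polynomials
\begin{equation}\label{eq:bad}
z^2-2xz+xy,\qquad x^2-yz,\qquad 3xyz-x^2y-y^2z-z^2x
\end{equation}
vanishes when a colour is set to $0$ or two colours are identified. So none of them lies in $G\cup\{0\}$.

Let $H$ be the group generated by $x/y$ and $y/z$. A unimodular matrix is \emph{monomial} if it can be scaled so that all its entries lie in $H$. The \emph{ratio set} of an ordered pair $(d,d')$ of its columns is $\{A_{bd}/A_{bd'}:b\in B\}$. Ratio sets of pairs of rows are defined likewise.

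\begin{lemma}\label{lem:ratio}
Let $Z$ be a ratio set of a monomial matrix.
\begin{enumerate}[\rm(i)]
\item The quotient of two distinct members of $Z$ is a quotient of two colours.
\item If $\lambda x,\lambda y\in Z$, then $Z$ has at most one further member, and that member is $\lambda z$ or $\lambda xy/z$.
\item For some $\lambda\in G$, either $Z\subseteq\lambda\{x,y,z\}$ or $Z=\lambda\{x^{-1},y^{-1},z^{-1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient in (i) lies in $H$, so it is $m/m'$ for coprime monomials $m,m'$ of equal degree $n\geq1$. A $2\times2$ subdeterminant shows that $m-m'\in G$. No colour divides $m-m'$, so some difference does, say $x-y$. This forces $\{m,m'\}=\{x^n,y^n\}$. Then $x^n-y^n=\pm(x-y)^n$, so $n=1$.

For (ii), let $\lambda t$ be a further member. Both $t/x$ and $t/y$ are quotients of two colours, so $t\in\{z,xy/z\}$. By (i), these two values cannot both occur. Part (iii) follows by symmetry among the colours, since $\{x,y,xy/z\}=xy\{y^{-1},x^{-1},z^{-1}\}$.
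\end{proof}

\subsection{Delta-Y exchange and gluing on wheels}

We use the standard representation of a generalized parallel connection.

\begin{lemma}[{\cite{Brylawski}; see \cite[Section 11.4]{Oxley}}]\label{lem:gpc}
Let $E_1,E_2$ be labelled families of vectors representing $M_1,M_2$. Suppose that $T=E_1\cap E_2$ is a modular flat of $M_1$, and that the spans of $E_1$ and $E_2$ intersect in the span of $T$. Then $E_1\cup E_2$ represents $P_T(M_1,M_2)$.
\end{lemma}

A \emph{segment} is a set of at least three elements, any three of which form a triangle. A \emph{cosegment} is a segment of the dual. A segment is \emph{allowable} if it is coindependent and has a non-deletable element. Allowable cosegments are defined dually.

The matroid $\Theta_4$ of \cite{OSV} consists of a basis $b_1,\ldots,b_4$ of a $4$-dimensional vector space and four distinct points $a_1,\ldots,a_4$, where $a_i$ is the point in which a fixed line meets the plane spanned by $\{b_j:j\neq i\}$. The matroid does not depend on the field or the line, and $L=\{a_1,\ldots,a_4\}$ is a modular flat of it. When $L$ is also a coindependent segment of $M$, the \emph{generalized $\Delta$-$Y$ exchange} $\Delta_L(M)$ is $P_L(\Theta_4,M)\del L$ with each $b_i$ renamed $a_i$.

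For $k\geq2$, the rank-$(k+1)$ wheel is represented by independent vectors $s_0,\ldots,s_k$ (the spokes) and the differences $s_1-s_0,\ldots,s_k-s_{k-1},s_k-s_0$ (the rim). Suppose that a wheel $W$ meets $M$ in a common triangle $T=\{a,b,c\}$, with $b$ on the rim. If $b\in X\subseteq T$, then $P_T(W,M)\del X$ is obtained from $M$ by \emph{gluing a wheel onto $(a,b,c)$}. The ordinary $\Delta$-$Y$ exchange is the case where $W$ has rank $3$ and $X=T$. Gluing a wheel onto a triad is the dual operation.

\section{Words and small cases}\label{sec:words}

A \emph{word} is a finite sequence of distinct elements, called \emph{letters}, each having a colour and a \emph{type}. The type is either ``row'' or ``column''. We write $r_t$ for a row and $c_t$ for a column of colour $t$; repeated symbols stand for different letters. For a word $w$, define the matrix $A(w)$ by
\[
A(w)_{bd}=\text{the colour of whichever of the row $b$ and the column $d$ comes later},
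\]
and let $M(w)=M[A(w)]$. Subwords, which need not be contiguous, correspond to submatrices. Changing the type of every letter dualizes $M(w)$. Interchanging adjacent letters of the same type does not change $A(w)$.

The next lemma is a form of the classical formula for the minors of a single-pair matrix \cite{GK}.

\begin{lemma}\label{lem:det}
Let $w=e_1\cdots e_{2k}$ have $k\geq1$ rows and $k$ columns, and let $t_i$ be the colour of $e_i$. If $e_{2i-1}$ and $e_{2i}$ have the same type for some $i$, then $\det A(w)=0$. Otherwise
\[
\det A(w)=\pm\,t_{2k}\prod_{i=1}^{k-1}(t_{2i}-t_{2i+1}).
\]
\end{lemma}

\begin{proof}
Treat the $t_i$ as independent variables and use induction on $k$. If the last two letters have the same type, they index two constant rows or two constant columns, and the determinant is $0$. Otherwise we may assume, by transposing, that $e_{2k}$ is a row. Subtract $t_{2k-1}/t_{2k}$ times this row from every other row. The only non-zero entry left in column $e_{2k-1}$ is $t_{2k}$. Its complementary submatrix is the matrix of $e_1\cdots e_{2k-2}$ with each $t_i$ replaced by $t_i-t_{2k-1}$.
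\end{proof}

\begin{corollary}\label{cor:sym}
Let $w$ be a word containing a row and a column.
\begin{enumerate}[\rm(i)]
\item The matroid $M(w)$ is unchanged by reversing $w$, by permuting the colours, and by recolouring the first or last letter.
\item A row at either end of $w$ is not deletable in $M(w)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:det}, the operations in (i) do not affect which subdeterminants vanish. For (ii), we may assume that the row $b$ is the last letter. The bases of $M(w)\del b$ correspond to the nonsingular submatrices that use row $b$. Replace the three colours by the three elements of $\gf(3)$, so that the colour of $b$ is non-zero. By Lemma~\ref{lem:det}, the same submatrices using row $b$ are nonsingular. Hence $M(w)\del b$ is ternary, and has no $\{U_{2,5},U_{3,5}\}$-minor.
\end{proof}

In view of (i), we usually omit the colours of the first and last letters. We abbreviate
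\[
R=r_xr_yr_z\qquad\text{and}\qquad K=c_xc_yc_z.
\]
A word $u$ is \emph{reduced} if $A(u)$ has no two equal rows and no two equal columns, where empty vectors count as equal. If $M(uw)$ is simple and cosimple, then $u$ is reduced. This is because any two columns of $u$ agree in the rows of $w$, and any two rows of $u$ agree in the columns of $w$.

\begin{lemma}\label{lem:moves}
Let $w$ be a word containing a row and a column, and let $L$ be the set of the first four letters of $rKw$.
\begin{enumerate}[\rm(i)]
\item $L$ is a coindependent segment of $M(rKw)$, and $\Delta_L(M(rKw))\cong M(cRw)$.
\item Let $u$ be a reduced word with at least three letters, none of colour $z$, and with $k$ rows. Then either $k=1$ and $M(uc_zw)\cong M(rKw)$, or $k\geq2$ and $M(uc_zw)$ is isomorphic to a matroid obtained from $M(rKw)$ by gluing a rank-$(k+1)$ wheel onto $(c_x,r,c_y)$.
\end{enumerate}
All these isomorphisms fix the letters of $w$.
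\end{lemma}

\begin{proof}
First let $u$ be any word containing a row, and consider the vectors representing $M(uw)$. Let $p$ be the sum of the unit vectors of the rows of $u$. Let $q=\sum t_b\,b$, where $b$ runs over the rows of $w$ and $t_b$ is the colour of $b$. The letters of $u$ lie in the space spanned by $q$ and the rows of $u$. The letters of $w$ lie in the space spanned by $p$ and the rows of $w$. These two spaces intersect in $\langle p,q\rangle$.

Take $p$ and the rows of $w$ as a basis of the second space. Then the letters of $w$, together with the vectors
\[
p,\quad xp+q,\quad yp+q,\quad zp+q
\]
in the roles of $r,c_x,c_y,c_z$, represent $M(rKw)$. We identify $L$ with these four vectors. They form a segment, and it is coindependent because the rows of $w$ and any one column of $w$ form a basis of $M(rKw)$.

For (i), take $u=cR$. Then $c=xr_x+yr_y+zr_z+q$, so $\{c,r_x,r_y,r_z\}$ is a basis of the first space. The line $\langle p,q\rangle$ meets the plane spanned by $\{r_x,r_y,r_z\}$ in $p$. For each colour $t$, it meets the plane spanned by $\{c,r_x,r_y,r_z\}-\{r_t\}$ in $tp+q$. So $u$ and $L$ together represent $\Theta_4$, and (i) follows from Lemma~\ref{lem:gpc}.

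For (ii), note that $k\geq1$ because $u$ is reduced. For a column $d$ of $u$, let $J_d$ be the set of rows of $u$ in which $d$ has entry $y$. Then
\[
d=xp+q+(y-x)\sum_{b\in J_d}b.
\]
Every $2\times2$ submatrix of $A(u)$ has a constant row or column, namely the one indexed by its last letter. So the sets $J_d$ are nested. Since $u$ is reduced, they are distinct, and any two rows of $u$ are separated by one of them. Hence we can number the rows $b_1,\ldots,b_k$ so that, with
\[
s_i=xp+q+(y-x)(b_1+\cdots+b_i),
\]
the columns of $u$ are $s_1,\ldots,s_{k-1}$ and possibly one or both of $s_0=xp+q$ and $s_k=yp+q$.

The letter $c_z$ of $uc_zw$ has vector $zp+q$. If $k=1$, then $u$ consists of $p,s_0,s_1$, and we are done. Suppose $k\geq2$. The vectors $s_0,\ldots,s_k$ are independent, $b_i$ is a multiple of $s_i-s_{i-1}$, and $p$ is a multiple of $s_k-s_0$. So these vectors form a wheel that shares the triangle $\{s_0,p,s_k\}$ with $L$. Apply Lemma~\ref{lem:gpc}, and then delete $p$ and those of $s_0,s_k$ that do not occur in $u$.
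\end{proof}

We recall the definitions of the two small matroids (see \cite{CMZW} and \cite[Section 4.2]{COZ}). Start with $U_{2,5}$ and a $4$-element segment $C$, and give three elements of $C$ a parallel mate each. Applying $\Delta_C$ yields $X_8$. Its ground set is the union of the cosegment $C$ and a $4$-element segment $S$. A $Y$-$\Delta$ exchange on an allowable triad of $X_8$ yields $Y_8$.

By Lemma~\ref{lem:moves}(i) with $w=Kr$, we have $X_8\cong M(cRKr)\cong M(rKRc)$. In the last word, $S$ is $rK$ and $C$ is $Rc$. In particular $X_8$ is self-dual. The triangle $\{c_x,r,c_z\}$ is allowable by Corollary~\ref{cor:sym}(ii), so Lemma~\ref{lem:moves}(ii), with $y$ and $z$ interchanged, gives $Y_8^*\cong M(c\,r_xr_z\,c_y\,R\,c)$. After scaling the last column, the matrices of these words for $X_8$ and $Y_8^*$ are
\begin{equation}\label{eq:small}
\begin{pmatrix}x&y&z&1\\x&x&x&1\\y&y&y&1\\z&z&z&1\end{pmatrix}
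\qquad\text{and}\qquad
\begin{pmatrix}x&y&1\\z&y&1\\x&x&1\\y&y&1\\z&z&1\end{pmatrix}.
\end{equation}
Both have the submatrix
\[
Q=\begin{pmatrix}x&y&1\\y&y&1\\z&z&1\end{pmatrix}.
\]

\begin{lemma}\label{lem:small}
In the matroid of either matrix in \eqref{eq:small}, every row is contractible and every column is deletable. Moreover, $X_8$, $Y_8$, and $Y_8^*$ are simple and cosimple, and in none of them does a triangle meet a triad.
\end{lemma}

\begin{proof}
In the first matrix, the submatrices $\{1,i\}\times\{1,2,3\}$ with $i\geq2$, and $\{2,3,4\}\times\{j,4\}$ with $j\leq3$, represent $U_{2,5}$ or $U_{3,5}$. In the second, so do $\{1,2,i\}\times\{1,2\}$ with $i\geq3$, and $\{3,4,5\}\times\{j,3\}$ with $j\leq2$. Every row and every column is avoided by one of these submatrices.

Neither matrix has a zero entry, two proportional rows, or two proportional columns, so the matroids are simple and cosimple. By orthogonality, no triangle meets an independent $4$-element cosegment. Thus the triangles of $X_8$ lie in $S$, and dually its triads lie in $C$. In the second matrix, rows $1,2,4$ with column $1$, and rows $3,4,5$ with column $3$, form independent cosegments. They cover seven elements, so $Y_8^*$ has no triangles.
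\end{proof}

\section{The main result}\label{sec:main}

The following definitions are those of \cite{CMZW}. A $3$-separating set is \emph{path-generating} if repeatedly taking closures and coclosures of it yields the whole ground set. Let $L$ be a path-generating allowable $4$-element segment. A \emph{\dy-step along $L$} adds one or more elements, each in parallel with a deletable element of $L$, and then applies $\Delta_L$. The dual operation on a cosegment has the same name.

A \emph{path sequence} is a sequence $M_1,\ldots,M_n$ with $M_1=X_8$ in which each $M_{i+1}$ arises from $M_i$ as follows. Take $L\in\{S,C\}$ that is a path-generating $4$-element segment or cosegment of $M_i$, and either
\begin{enumerate}[\rm(a)]
\item perform a \dy-step along $L$; or
\item glue a wheel onto an allowable triangle or triad contained in $L$.
\end{enumerate}
The sequence \emph{describes} every matroid isomorphic to $M_n$.

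\begin{theorem}[Clark, Mayhew, Van Zwam, and Whittle \cite{CMZW}]\label{thm:main}
Every $3$-connected, $\{U_{2,5},U_{3,5}\}$-fragile, $\mathbb{H}_5$-representable matroid with an $\{X_8,Y_8,Y_8^*\}$-minor is described by a path sequence.
\end{theorem}

Our proof uses $\mathbb{H}_5$-representability only to obtain a unimodular representation. It therefore applies equally to $k$-regular matroids for every $k$.

\section{Path sequences from words}\label{sec:paths}

In this section we freely use the reversed and dual forms of statements about words.

\begin{lemma}\label{lem:allowable}
Let $w$ contain a row and a column. In $M(rKw)$, the first four letters form a path-generating allowable segment, and each triangle in this segment that contains $r$ is allowable.
\end{lemma}

\begin{proof}
Allowability follows from Lemma~\ref{lem:moves}(i) and Corollary~\ref{cor:sym}(ii), and every segment is $3$-separating. A column $e$ of $w$ agrees with the column $c_x$ of $K$ in all rows that come after $e$. So $e$ is in the closure of the letters before it. Dually, comparison with $r$ shows that each row of $w$ is in the coclosure of the letters before it.
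\end{proof}

A word is \emph{capped} if it has the form $\sigma m\sigma'$ with $\sigma\in\{rK,cR\}$ and $\sigma'\in\{Kr,Rc\}$, and, counting from either end, its fourth and fifth letters have different types.

\begin{lemma}\label{lem:capped}
If $\sigma m\sigma'$ is capped, then $M(\sigma m\sigma')$ is described by a path sequence, with $\sigma$ and $\sigma'$ corresponding to $S$ and $C$ in some order.
\end{lemma}

\begin{proof}
We use induction on the length of $m$. If $m$ is empty, then the word is $rKRc$ or $cRKr$, and the matroid is $X_8$. Otherwise, by duality, let $\sigma=cR$. Write $m=m_1m_2$, where $m_1$ is the longest prefix of $m$ consisting of columns. Then $m_1$ is non-empty and $m_2\sigma'$ begins with a row. So $w'=rKm_2\sigma'$ is capped, and the induction hypothesis applies to it.

The three letters of the initial $K$ are deletable in $M(w')$. Indeed, if $\sigma'=Kr$, then the subword $r\sigma'$ gives $U_{2,5}$, and if $\sigma'=Rc$, then each subword $c_t\sigma'$ gives $U_{3,5}$. In $M(rKm_1m_2\sigma')$, every letter of $m_1$ is parallel to one of these three letters. By Lemmas~\ref{lem:allowable} and~\ref{lem:moves}(i), a \dy-step along $rK$ takes $M(w')$ to $M(cRm_1m_2\sigma')$.
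\end{proof}

\begin{prop}\label{prop:paths}
Let $w$ be a word such that $M(w)$ is simple and cosimple. If $w$ has a subword $w_0$ with $M(w_0)$ isomorphic to $X_8$, $Y_8$, or $Y_8^*$, then $M(w)$ is described by a path sequence.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:sym}(i), we may assume that the first two letters of $w$ have the same colour, and that the last two do as well.

\begin{claim}\label{cl:three}
The first four letters of $w_0$ use all three colours, and so do the last four.
\end{claim}

\begin{subproof}
By reversal it suffices to consider the first four. They form a reduced word, by Lemma~\ref{lem:small}. If they use at most two colours, then their matrix must be $2\times2$. It has a constant row or column, so exactly three of its entries are equal. The two columns then differ in just one row of $A(w_0)$, and form a triangle with that row. Dually, the two rows form a triad with one of the two columns. This contradicts Lemma~\ref{lem:small}.
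\end{subproof}

Let $u$ be the longest prefix of $w$ that uses at most two colours, and let $u'$ be the longest such suffix. Each has at least three letters. By \ref{cl:three}, at least two letters lie between them, so
\[
w=u\,e\,m\,e'\,u'
\]
for letters $e,e'$ and a possibly empty word $m$. The colour of $e$ is the only one missing from $u$, and the colour of $e'$ is the only one missing from $u'$.

Suppose $e$ has the same type as the next letter. The two have different colours, since $M(w)$ is simple and cosimple. Interchanging them preserves $A(w)$, lengthens $u$, and does not shorten $u'$. The same applies to $e'$ and the letter before it. After finitely many such interchanges, $e$ differs in type from its successor, and $e'$ from its predecessor.

Let $\sigma$ be $rK$ if $e$ is a column and $cR$ otherwise. Let $\sigma'$ be $Kr$ if $e'$ is a column and $Rc$ otherwise. Then $\sigma m\sigma'$ is capped, so Lemma~\ref{lem:capped} gives a path sequence for the first of
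\[
M(\sigma\,m\,\sigma'),\qquad M(ue\,m\,\sigma'),\qquad M(ue\,m\,e'u').
\]
Both $u$ and the reverse of $u'$ are reduced, and in particular $u$ contains a row and a column. By Lemma~\ref{lem:moves}(ii), the second matroid arises from the first by relabelling $\sigma$ or by gluing a wheel onto a subset of $\sigma$. The third arises from the second in the same way at $\sigma'$. By Lemma~\ref{lem:allowable}, these gluings are steps of type (b).
\end{proof}

\section{The setup}\label{sec:setup}

It remains to represent a fragile matroid by a word. In this section we find a monomial representation. This is the only place where fragility is used.

Call a matrix $A$ \emph{fragile} if no row is deletable and no column is contractible in $M[A]$. Submatrices and transposes of fragile matrices are fragile. Call a monomial matrix \emph{anchored} if it has a pair of rows and a pair of columns, each with a $3$-element ratio set, that meet in a nonsingular $2\times2$ submatrix. This property is preserved by scaling, by transposing, and by passing to a larger monomial matrix. The matrix $Q$ is anchored by its outer rows and outer columns.

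\begin{lemma}\label{lem:extend}
Let $[A\,|\,v]$ be a fragile unimodular matrix, where $v$ is a column and $A$ is monomial and anchored. Then $v=0$ or $[A\,|\,v]$ is monomial.
\end{lemma}

\begin{proof}
Let $A$ be anchored by rows $a,a'$ and columns $d,d'$. By Lemma~\ref{lem:ratio}(iii), after possibly interchanging $d$ and $d'$, we can scale so that every entry of $d'$ is $1$ and the set of entries of $d$ is $\{x,y,z\}$. Give each row the colour of its entry in $d$. Then $a$ and $a'$ have different colours, and any two entries in the same column of $A$ have their quotient in $H$.

Call rows $b,b'$ \emph{equivalent} if $v_bH=v_{b'}H$. We must show that all rows are equivalent.

\begin{claim}\label{cl:pair}
The rows $a$ and $a'$ are equivalent.
\end{claim}

\begin{subproof}
Contract all other rows. Three columns of $A$ are now pairwise non-proportional, and they have no zero entries. Suppose $v$ is not a multiple of any of them. Then these three columns, $v$, and one of $a,a'$ form $U_{2,5}$. So the other of $a,a'$ is deletable, a contradiction.
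\end{subproof}

\begin{claim}\label{cl:triple}
Let $b_x,b_y,b_z$ be rows of colours $x,y,z$. If two of them are equivalent, then all three are.
\end{claim}

\begin{subproof}
Contract all other rows, and write $v=(v_x,v_y,v_z)^T$. The elements $b_x,b_y,b_z,d,d'$ form $U_{3,5}$.

Suppose first that $v\notin\langle d,d'\rangle$. Since $d$ is not contractible, $v\in\langle d,b_s\rangle$ for some colour $s$. Hence the two rows other than $b_s$ are equivalent. Likewise $v\in\langle d',b_t\rangle$ for some $t$, and the two rows other than $b_t$ are equivalent. If $s=t$, then $v$ is parallel to $b_s$, which makes $b_s$ deletable. So $s\neq t$, and all three rows are equivalent.

Now suppose that $v\in\langle d,d'\rangle$. By symmetry, let $b_x$ and $b_y$ be equivalent. If $(v_x,v_y)$ is a multiple of $(x,y)$ or $(1,1)$, then $v$ is a multiple of $d$ or $d'$, and we are done. Otherwise, rows $b_x,b_y$ and columns $d,d',v$ form a monomial matrix whose rows have the $3$-element ratio set $\{x/y,1,v_x/v_y\}$. By Lemma~\ref{lem:ratio}(ii), $v_x/v_y$ is $x/z$ or $z/y$. Interchanging $x$ and $y$ swaps these cases, so assume the former. Since $v\in\langle d,d'\rangle$, we obtain
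\[
\frac{v_z}{v_x}=\frac{z^2-2xz+xy}{x(y-x)},
\]
which is impossible by \eqref{eq:bad}.
\end{subproof}

Say $a$ and $a'$ have colours $x$ and $y$. By \ref{cl:pair} and \ref{cl:triple}, every row of colour $z$ is equivalent to both of them. A second application of \ref{cl:triple} gives the same for every row of colour $x$ or $y$.
\end{proof}

\begin{prop}\label{prop:monomial}
Let $M$ be a connected fragile matroid with a unimodular representation and a minor $N$ isomorphic to $X_8$, $Y_8$, or $Y_8^*$. Then $M=M[A]$ for a monomial matrix $A$ that has a submatrix representing $N$.
\end{prop}

\begin{proof}
By duality, we may assume that $N$ is given by one of the matrices in \eqref{eq:small}, with row set $B_0$. Write $N=M/B_1\del D_1$ with $B_1$ independent and $D_1$ coindependent. Let $A$ be a unimodular representation of $M$ whose rows are indexed by the basis $B_0\cup B_1$. Every row of $A$ is contractible and every column is deletable. This is clear for $B_1$ and $D_1$, and it holds for the elements of $N$ by Lemma~\ref{lem:small}. Since $M$ is fragile, so is $A$.

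The submatrix of $A$ on $E(N)$ represents $N$. Hence $A$ has a $3\times3$ submatrix with the same vanishing subdeterminants as $Q$. By Lemma~\ref{lem:unique}, we may assume that its outer columns are those of $Q$. The two singular $2\times2$ submatrices of $Q$ then determine the middle column up to a scalar. So we may assume that $Q$ is a submatrix of $A$.

Let $A[B',D']$ be a maximal monomial submatrix containing $Q$. By Lemma~\ref{lem:extend} and maximality, every column outside $D'$ is zero on $B'$. By transposing, every row outside $B'$ is zero on $D'$. Thus $B'\cup D'$ is a separator of $M$. As $M$ is connected, $A[B',D']=A$.
\end{proof}

\section{Monomial matrices}\label{sec:monomial}

We now show that every monomial matrix is, up to scaling, the matrix of a word. We first find the scaling and then the order of the letters.

\begin{lemma}\label{lem:scale}
Every monomial matrix can be scaled so that all its entries are colours.
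\end{lemma}

\begin{proof}
For columns $d,d'$, write $d\to d'$ if the ratio set of $(d,d')$ equals $\lambda\{x,y,z\}$ for some $\lambda$. We will show that this digraph has a sink $d_0$. Then no pair $(d,d_0)$ has a ratio set of the form $\lambda\{x^{-1},y^{-1},z^{-1}\}$. Scale the rows so that $d_0$ is constant. By Lemma~\ref{lem:ratio}(iii), each column is then a multiple of a vector of colours, as required.

An arc $d\to d'$ is \emph{labelled} by the surjection $f$ from the rows to the colours that satisfies $A_{bd}/A_{bd'}=\lambda f(b)$.

\begin{claim}\label{cl:two}
If $d_1\to d_2\to d_3$ has labels $f,g$, then some colour belongs to $\{f(b),g(b)\}$ for every row $b$.
\end{claim}

\begin{subproof}
Up to scaling, the three columns are $fg$, $g$, and $1$. By Lemma~\ref{lem:ratio}(i), any two values of $fg$ have a common factor. If no colour divides them all, then the values are exactly $xy$, $yz$, and $zx$.

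Regard the pairs $(f(b),g(b))$ as arcs on the three colours. Any two colours are joined, and each colour is both a head and a tail. So there is a directed triangle. Otherwise an arc would be missing from each of the two possible directed triangles, and two such arcs join the same pair of colours, or share a head, or share a tail. By symmetry, let the triangle be $(x,y),(y,z),(z,x)$. The corresponding rows give the subdeterminant
\[
\det\begin{pmatrix}xy&y&1\\yz&z&1\\zx&x&1\end{pmatrix}=3xyz-x^2y-y^2z-z^2x,
\]
which is impossible by \eqref{eq:bad}.
\end{subproof}

\begin{claim}\label{cl:short}
If $d_1\to d_2\to d_3\to d_4$, then $d_1\to d_3$, or $d_2\to d_4$, or $d_1\to d_4$.
\end{claim}

\begin{subproof}
Let the labels be $f,g,h$, so that up to scaling the columns are $fgh$, $gh$, $h$, and $1$. Let $s$ and $t$ be colours given by \ref{cl:two} for $f,g$ and for $g,h$ respectively.

Suppose $s\neq t$, say $s=x$ and $t=y$. Then $fgh/(xy)$ is a colour in every row. A row with $h=x$ has $(f,g,h)=(x,y,x)$, a row with $f=y$ has $(y,x,y)$, and a row with $g=z$ has $(x,z,y)$. So $fgh/(xy)$ takes all three values, and $d_1\to d_4$.

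Now suppose $s=t$, say both are $x$, and assume that neither $d_1\to d_3$ nor $d_2\to d_4$. The values of $fg/x$ are colours and include $y$ and $z$. They cannot also include $x$, so no row has $f=g=x$. Likewise no row has $g=h=x$. Rows with $g=y$ and with $g=z$ have $(f,g,h)=(x,y,x)$ and $(x,z,x)$. A row with $f=y$ has $(y,x,y)$ or $(y,x,z)$. Lemma~\ref{lem:ratio}(i) excludes the former, as $xy^2/(x^2z)$ is not a quotient of two colours. By symmetry, a row with $f=z$ has $(z,x,y)$. These four rows give the subdeterminant
\[
\det\begin{pmatrix}x^2y&xy&x&1\\x^2z&xz&x&1\\xyz&xz&z&1\\xyz&xy&y&1\end{pmatrix}=\pm x^2(y-z)^2(x^2-yz),
\]
which is impossible by \eqref{eq:bad}.
\end{subproof}

The digraph has no loops. It has no directed cycles of length two, since $\{x^{-1},y^{-1},z^{-1}\}$ is not a multiple of $\{x,y,z\}$. By \ref{cl:short}, every longer closed walk can be shortened. So the digraph is acyclic and has a sink.
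\end{proof}

\begin{lemma}\label{lem:order}
Every unimodular matrix $A$ whose entries are colours equals $A(w)$ for some word $w$.
\end{lemma}

\begin{proof}
This is trivial if $A$ has no entries. Otherwise it suffices to find a constant row or column, since we can remove it, apply induction, and append it as the last letter. Suppose there is none.

By Lemma~\ref{lem:ratio}(i), no $2\times2$ submatrix has a colour $t$ in exactly the two positions of a diagonal. So the sets $\{d:A_{bd}=t\}$, as $b$ varies, are nested, and so are the sets $\{b:A_{bd}=t\}$, as $d$ varies. For each colour $t$ that occurs, choose a row $b_t$ and a column $d_t$ for which these sets are largest. Then
\begin{itemize}
\item $t$ occurs in column $d$ if and only if $A_{b_td}=t$; and
\item $t$ occurs in row $b$ if and only if $A_{bd_t}=t$.
\end{itemize}
In particular, $A_{b_td_t}=t$.

By symmetry, assume that $x$ occurs and that row $b_x$ contains $y$. Then $A_{b_xd_y}=y$, so column $d_y$ does not contain $x$. This column is not constant, so it contains $z$, and $A_{b_zd_y}=z$. Hence row $b_z$ does not contain $y$, and so it contains $x$. We can now repeat the argument twice, permuting the colours cyclically. This gives $A_{b_zd_x}=x$ and $A_{b_yd_x}=y$, and then $A_{b_yd_z}=z$ and $A_{b_xd_z}=x$. So rows $b_x,b_y,b_z$ and columns $d_x,d_y,d_z$ give the subdeterminant
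\[
\det\begin{pmatrix}x&y&x\\y&y&z\\x&z&z\end{pmatrix}=3xyz-x^2y-y^2z-z^2x,
\]
which is impossible by \eqref{eq:bad}.
\end{proof}

\section{Wrapping up}\label{sec:end}

\begin{proof}[Proof of Theorems \ref{thm:matrix} and \ref{thm:main}]
Let $M$ be connected, fragile, and $\mathbb{H}_5$-representable, with a minor $N$ isomorphic to $X_8$, $Y_8$, or $Y_8^*$. By Proposition~\ref{prop:monomial}, $M$ has a monomial representation with a submatrix representing $N$. By Lemmas~\ref{lem:scale} and~\ref{lem:order}, this representation can be scaled to $A(w)$ for some word $w$. Thus $M=M(w)$, and $N=M(w_0)$ for a subword $w_0$.

In any non-empty submatrix of $A(w)$, the row or column indexed by the last letter is constant. This proves Theorem~\ref{thm:matrix}. If $M$ is $3$-connected, then it is simple and cosimple, so by Proposition~\ref{prop:paths} a path sequence describes it. This proves Theorem~\ref{thm:main}.
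\end{proof}

Two further properties of these matroids, both known from \cite{CMZW}, can be seen directly from $w$. By Lemma~\ref{lem:det}, the matrix $A(w)/x$ is a $2$-regular representation of $M$ in the indeterminates $y/x$ and $z/x$. By the first paragraph of the proof of Lemma~\ref{lem:moves}, every prefix of $w$ is $3$-separating, so $M$ has path width at most $3$.

\begin{thebibliography}{99}

\bibitem{BOSW}
N.~Brettell, J.~Oxley, C.~Semple, and G.~Whittle,
The excluded minors for 2- and 3-regular matroids,
\emph{J. Combin. Theory Ser. B} 163 (2023); arXiv:2206.15188.

\bibitem{Brylawski}
T.~Brylawski,
Modular constructions for combinatorial geometries,
\emph{Trans. Amer. Math. Soc.} 203 (1975), 1--44.

\bibitem{report}
C.~Chun, D.~Chun, B.~Clark, D.~Mayhew, G.~Whittle, and S.~H.~M. van Zwam,
Computer-verification of the structure of some classes of fragile matroids,
arXiv:1312.5175.

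\bibitem{CMZW}
B.~Clark, D.~Mayhew, S.~H.~M. van Zwam, and G.~Whittle,
The structure of $\{U_{2,5},U_{3,5}\}$-fragile matroids,
\emph{SIAM J. Discrete Math.} 30 (2016); arXiv:1511.02840.

\bibitem{COZ}
B.~Clark, J.~Oxley, and S.~H.~M. van Zwam,
Relaxations of $\gf(4)$-representable matroids,
arXiv:1704.07306.

\bibitem{GK}
F.~R. Gantmacher and M.~G. Krein,
\emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems},
revised ed., AMS Chelsea, 2002.

\bibitem{HMZ}
R.~Hall, D.~Mayhew, and S.~H.~M. van Zwam,
The excluded minors for near-regular matroids,
\emph{European J. Combin.} 32 (2011), 802--830.

\bibitem{Oxley}
J.~Oxley,
\emph{Matroid Theory}, second ed., Oxford University Press, 2011.

\bibitem{OSV}
J.~Oxley, C.~Semple, and D.~Vertigan,
Generalized $\Delta$-$Y$ exchange and $k$-regular matroids,
\emph{J. Combin. Theory Ser. B} 79 (2000), 1--65.

\bibitem{PZ}
R.~A. Pendavingh and S.~H.~M. van Zwam,
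Confinement of matroid representations to subsets of partial fields,
\emph{J. Combin. Theory Ser. B} 100 (2010), 510--545.

\bibitem{Semple}
C.~Semple,
\emph{$k$-Regular Matroids}, PhD thesis, Victoria University of Wellington, 1998.

\end{thebibliography}

\end{document}
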